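\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}

\begin{document}

\title[A short proof of the generalized Darmon conjecture]{A short proof of the generalized Darmon conjecture for Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
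Sano proved that, in core rank one, the leading term of the theta element of an Euler system is an algebraic regulator multiplied by the order of a dual Selmer group. We give a short proof. We expand the leading term so that its coefficients form a Kolyvagin system, and we show with a single auxiliary prime that such a system is determined by its value at a core vertex. The connectedness of the graph of core vertices is not needed, and no structure theorem for Kolyvagin systems is quoted.
\end{abstract}

\maketitle

\section{Introduction}

Class number formulas express values of zeta functions through class numbers and regulators. Their refinements do the same for elements of group rings built from these values. Following Gross (\cite{G}), Darmon conjectured such a refinement for cyclotomic units over a real quadratic field (\cite{D}). Mazur and Rubin proved it away from $2$ by comparing two Kolyvagin systems (\cite{MR2}).

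In \cite{S}, Sano found a counterpart for an Euler system $c$ attached to a general $p$-adic representation $T$. Let $M$ be a power of $p$, let $A=T/MT$, and let $n$ be a product of $\nu$ suitable primes. The theta element $\theta_n(c)=\sum_\gamma \gamma c_n\otimes\gamma$ vanishes to order at least $\nu$ along the augmentation ideal. Under the standard hypotheses and in core rank one, \cite[Theorem 3.8]{S} asserts that its term of degree $\nu$ satisfies
\begin{equation}\label{main}
\theta_n(c)\in h_n\cR_n.
\end{equation}
Here $h_n$ counts the Selmer classes of the Kummer dual $A^\ast$ which vanish at the primes dividing $np$, and $\cR_n$ is a module of algebraic regulators. We give a simpler proof of this theorem (see Theorem \ref{mainthm}, and Remark \ref{remp} for the convention at $p$).

The original proof introduces four kinds of algebraic Kolyvagin systems, shows by a long combinatorial argument that they are isomorphic, and compares them with unit systems. It also uses three substantial parts of \cite{MR1}: the computation of the finite parts of the derivative classes (Appendix A), Howard's theorem (Appendix B), and the theory of the stub Selmer sheaf (\S\S 4.3 and 4.4). Stark systems have since clarified the last two (\cite{MR3}, \cite{BSS}). The later treatments known to us still show that a Kolyvagin system is determined at one core vertex by proving that the graph of core vertices is connected; see \cite[\S 5]{BSS}, \cite[Appendix A]{Sak} and \cite[\S 5.4]{SK}.

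Two observations replace these arguments. The first is that the leading term of $\theta_n(c)$, written as a polynomial in variables $x_\ell$, has an expansion
\begin{equation}\label{expansion}
\Theta_n=\sum_{d\mid n}\kappa_d\prod_{\ell\mid d}x_\ell\prod_{\ell\mid n/d}y_\ell^n,
\end{equation}
where $y_\ell^n$ is the linear part of the Euler factor at $\ell$. Combined with the defining relation of the tame Galois group, (\ref{expansion}) shows in a few lines that $\{\kappa_n\}_n$ is a Kolyvagin system (Proposition \ref{propKS}). It is also the formula obtained by expanding a regulator determinant multilinearly in its rows.

The second observation concerns a non-zero Kolyvagin system which is killed by $p$ and vanishes at a core vertex $m$. Its non-zero values nearest to $m$ all lie on one line, and one auxiliary prime then gives a contradiction (Theorem \ref{rigid}). Core and non-core vertices are treated together, and no paths between core vertices are constructed.

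Beyond basic Galois cohomology, we quote four facts: the classical local properties of Kolyvagin's derivative classes, global duality, the formula characterizing the core rank, and a consequence of the Chebotarev theorem. They are stated in \S\ref{statement}, and the original proof depends on each of them too.

Several ideas are borrowed. The plan of comparing two Kolyvagin systems is that of \cite{MR2} and \cite{S}. Correcting the derivative classes by classes of lower level is due to Mazur and Rubin (\cite[Appendix A]{MR1}), and the system $\Delta$ of \S\ref{secreg} is Howard's construction (\cite[Appendix B]{MR1}) in coordinates. Exchanging one prime for another goes back to Kolyvagin (\cite{K}), and is also the basic move in \cite[\S 4.3]{MR1}. Lemma \ref{tame} is the vanishing of a Bockstein map; for regulators viewed as Bockstein maps, see \cite{N}, \cite{B} and \cite{KS}.

In \S\ref{secdet} we record a lemma on determinants, and in \S\ref{statement} we state the theorem. The two observations occupy \S\S\ref{secKoly} and \ref{secreg}, and they are combined in \S\ref{secpr}.

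\begin{notation}
Throughout, $p$ is an odd prime, $M>1$ is a power of $p$, and $R=\bbZ/M\bbZ$. For each place $v$ we fix a decomposition group $G_{\bbQ_v}\subset G_\bbQ$, and $a_v$ denotes the localization of a global class $a$. We write $\Fr_\ell$ for the arithmetic Frobenius and $(\cdot)^\vee$ for the Pontryagin dual.
\end{notation}

\section{Determinants}\label{secdet}

Let $H$ be an $R$-module and $B$ a commutative $R$-algebra. For a tuple $e=(e_0,\ldots,e_r)$ in $H$ and $f_1,\ldots,f_r\in\Hom_R(H,B)$, put
$$\det(e;f_1,\ldots,f_r)=\begin{vmatrix}
e_0&\cdots&e_r\\
f_1(e_0)&\cdots&f_1(e_r)\\
\vdots&&\vdots\\
f_r(e_0)&\cdots&f_r(e_r)
\end{vmatrix}\in H\otimes_R B.$$
Up to sign, this is $(f_1\wedge\cdots\wedge f_r)(e_0\wedge\cdots\wedge e_r)$ in the notation of \cite[\S 2]{S}. Applying a linear form $f$ to it replaces the top row by $(f(e_j))_j$. The next lemma is a matrix version of \cite[Lemma 6.5]{S}.

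\begin{lemma}\label{lemdet}
Suppose that $e_0,\ldots,e_r$ generate $H$, that $0\leq\nu\leq r$, and that $f_{\nu+1},\ldots,f_r$ take values in $R$. Let $H'$ be the kernel of $(f_{\nu+1},\ldots,f_r):H\to R^{r-\nu}$, and let $h$ be the order of its cokernel. Then there is a tuple $\varepsilon=(\varepsilon_0,\ldots,\varepsilon_\nu)$ in $H'$ such that
$$\det(e;f_1,\ldots,f_r)=h\det(\varepsilon;f_1,\ldots,f_\nu).$$
\end{lemma}

\begin{proof}
Column operations of determinant $\pm1$ bring the last $r-\nu$ rows to the form $(0\ \ C)$ with $C$ square. The first $\nu+1$ entries $\varepsilon_0,\ldots,\varepsilon_\nu$ of the new top row lie in $H'$, and the determinant equals $\pm\det(C)\det(\varepsilon;f_1,\ldots,f_\nu)$. The cokernel of $C$ has order $h$, so $\pm\det(C)=ha$ for some $a\in R$, by the theory of elementary divisors. Replace $\varepsilon_0$ by $a\varepsilon_0$.
\end{proof}

\section{The statement of the theorem}\label{statement}

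The setting is that of \cite[\S 3]{S}. Let $T$ be a free $\bbZ_p$-module of finite rank on which $G_\bbQ$ acts continuously, with only finitely many ramified primes. Put $A=T/MT$ and $A^\ast=\Hom(A,\mu_M)$. Let $\Sigma$ be a set of primes $\ell\equiv1\pmod M$ at which $T$ is unramified and $A/(\Fr_\ell-1)A\simeq R$. The letters $\ell$ and $q$ denote primes in $\Sigma$. Let $\cN$ be the set of square-free products of such primes, including $1$, and let $\nu(n)$ be the number of prime factors of $n$. Put $P_\ell(x)=\det(1-\Fr_\ell x\mid T)$, and define $Q_\ell\in R[x]$ by $P_\ell(x)=(x-1)Q_\ell(x)$ in $R[x]$. By the Cayley--Hamilton theorem,
\begin{equation}\label{CH}
Q_\ell(\Fr_\ell^{-1})(\Fr_\ell-1)A=0.
\end{equation}

Let $\bbQ(n)$ be the maximal $p$-extension of $\bbQ$ in $\bbQ(\mu_n)$, let $G_n=\prod_{\ell\mid n}G_\ell$ be its Galois group, and let $I_n\subset\bbZ[G_n]$ be the augmentation ideal. Fix a generator $\sigma_\ell$ of $G_\ell$ and a lift $\widetilde\sigma_\ell$ of it to the inertia group at $\ell$. Fix also a Frobenius element $\phi_\ell\in G_{\bbQ_\ell}$ which is trivial on $\mu_\ell$, and an identification $A^{\Fr_\ell=1}=R$. On cocycles, put
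$$v_\ell(a)=a(\widetilde\sigma_\ell),\qquad u_\ell(a)=-Q_\ell(\Fr_\ell^{-1})a(\phi_\ell).$$
Then $(u_\ell,v_\ell):H^1(\bbQ_\ell,A)\to R^2$ is an isomorphism, the kernel of $v_\ell$ is the unramified subgroup, and the kernel of $u_\ell$ is the transverse subgroup (\cite[\S 1.2]{MR1}). We apply $u_\ell$ and $v_\ell$ to global classes through localization.

We work in the polynomial ring $B_n=R[x_\ell:\ell\mid n]$. It maps onto
$$G(n)=\bigoplus_{i\geq0}I_n^i/I_n^{i+1}\otimes R$$
by $x_\ell\mapsto\sigma_\ell-1$. For $q\neq\ell$ write $\Fr_\ell=\sigma_q^{a_{\ell q}}$ in $G_q$, and put
$$x_n=\prod_{\ell\mid n}x_\ell,\qquad y_\ell^n=Q_\ell(1)\sum_{q\mid n,\ q\neq\ell}a_{\ell q}x_q.$$
If $\ell\nmid n$, then $y_\ell^n$ maps to the class of $P_\ell(\Fr_\ell)$ in $I_n/I_n^2\otimes R$. If $\ell\mid n$, we define
$$\varphi_\ell^n=-x_\ell u_\ell-y_\ell^nv_\ell:H^1(\bbQ,A)\longrightarrow B_n.$$

For a Selmer structure $\cG$ on $A$, put $S_\cG=H^1_\cG(\bbQ,A)$ and $S^\ast_\cG=H^1_{\cG^\ast}(\bbQ,A^\ast)$. The structures $\cG^n$, $\cG_n$ and $\cG(n)$ are obtained by making the conditions at the primes dividing $n$ relaxed, strict and transverse, respectively. Let $\cF$ be the canonical Selmer structure (\cite[Definition 3.2.1]{MR1}). As in \cite[\S 1]{S}, it imposes no condition at $p$ on $A$, so that dual Selmer classes vanish at $p$. Put
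$$S^n=S_{\cF^n},\qquad h_n=|S^\ast_{\cF^n}|=|H^1_{(\cF^\ast)_n}(\bbQ,A^\ast)|.$$

\begin{definition}
The module of regulators $\cR_n\subset S^n\otimes G(n)$ is generated by the images of the elements $\det(\varepsilon;(\varphi_\ell^n)_{\ell\mid n})$, where $\varepsilon$ runs over the $(\nu(n)+1)$-tuples in $S^n$.
\end{definition}

Let $c$ be an Euler system for $(T,\Sigma,\cK)$, where $\cK/\bbQ$ is abelian and contains every $\bbQ(n)$. Thus we have $c_F\in H^1(F,T)$ for each number field $F\subset\cK$, and $\Cor_{F'/F}(c_{F'})=\prod P_\ell(\Fr_\ell^{-1})c_F$ for $F\subset F'$, the product being over those $\ell\in\Sigma$ which are ramified in $F'$ and unramified in $F$. Let $c_n$ be the image of $c_{\bbQ(n)}$ in $H^1(\bbQ(n),A)$. Kolyvagin's derivative class $\kappa_n'\in H^1(\bbQ,A)$ (\cite[Definition 4.4.10]{R}) restricts to $D_nc_n$, where $D_n=\prod_{\ell\mid n}\sum_{i=1}^{|G_\ell|-1}i\sigma_\ell^i$.

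\begin{definition}
The theta element is
$$\theta_n(c)=\sum_{\gamma\in G_n}\gamma c_n\otimes\gamma\in H^1(\bbQ(n),A)\otimes\bbZ[G_n].$$
We define $\Theta_n\in H^1(\bbQ,A)\otimes B_n$, homogeneous of degree $\nu(n)$, by the recursion
\begin{equation}\label{rec}
\sum_{d\mid n}(-1)^{\nu(n/d)}\Theta_d\prod_{\ell\mid n/d}y_\ell^d=\kappa_n'x_n.
\end{equation}
\end{definition}

The same recursion defines the canonical element of $H^1(\bbQ,A)\otimes G(n)$ with which $\theta_n(c)$ is identified in \cite[Remark 3.7]{S}. The left side of (\ref{main}) therefore means the image of $\Theta_n$. The identification rests on the following lemma (\cite[Proposition 3.6]{S}), whose proof we include.

\begin{lemma}\label{lead}
Under restriction and $x_\ell\mapsto\sigma_\ell-1$, the element $\Theta_n$ maps to the class of $\theta_n(c)$ in $H^1(\bbQ(n),A)\otimes\bbZ[G_n]/I_n^{\nu(n)+1}$.
\end{lemma}

\begin{proof}
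For $d\mid n$ let $\pi_d:G_n\to G_d\subset G_n$ be the projection. The Euler system relation gives
$$(1\otimes\pi_d)\theta_n(c)=\sum_{\alpha\in G_d}\alpha\prod_{\ell\mid n/d}P_\ell(\Fr_\ell^{-1})c_d\otimes\alpha=\theta_d(c)\prod_{\ell\mid n/d}P_\ell(\Fr_\ell),$$
where $\Fr_\ell\in G_d$. Taking the alternating sum over $d$, we get
$$\sum_{d\mid n}(-1)^{\nu(n/d)}\theta_d(c)\prod_{\ell\mid n/d}P_\ell(\Fr_\ell)=\sum_{\gamma\in G_n}\gamma c_n\otimes\prod_{\ell\mid n}(\pi_\ell(\gamma)-1).$$
Since $\sigma_\ell^i-1\equiv i(\sigma_\ell-1)$ modulo $I_n^2$, the right side is $D_nc_n\otimes\prod_{\ell\mid n}(\sigma_\ell-1)$ modulo $I_n^{\nu(n)+1}$. Compare with (\ref{rec}) and use induction on $\nu(n)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{S}}]\label{mainthm}
Let $c$ be an Euler system for $(T,\Sigma,\cK)$, and assume that
\begin{itemize}
\item[(i)] $(A,\cF,\Sigma)$ satisfies the hypotheses {\rm(H.0)--(H.6)} of \cite[\S 3.5]{MR1},
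\item[(ii)] every abelian $p$-extension of $\bbQ$ unramified outside $\Sigma\cup\{p\}$ lies in $\cK$,
\item[(iii)] the $\bbZ_p$-module $T/(\Fr_\ell-1)T$ is cyclic for all $\ell\in\Sigma$,
\item[(iv)] $\Fr_\ell^{p^k}-1$ acts injectively on $T$ for all $\ell\in\Sigma$ and $k\geq0$,
\item[(v)] $(A,\cF)$ has core rank one.
\end{itemize}
Then $\theta_n(c)\in h_n\cR_n$ for every $n\in\cN$. More precisely, there is a tuple $\varepsilon$ in $S^n$ such that
$$\Theta_n=h_n\det(\varepsilon;(\varphi_\ell^n)_{\ell\mid n})\quad\text{in }S^n\otimes B_n.$$
\end{theorem}

We assume (i)--(v) from now on. By (i) we have $H^0(\bbQ,A)=0$ (\cite[Lemma 3.5.2]{MR1}). As $G_n$ is a $p$-group, it follows that
\begin{equation}\label{H0}
H^0(\bbQ(n),A)=0.
\end{equation}
Apart from this, the hypotheses enter only through the following facts.

\begin{itemize}
\item[(F1)] (Derivative classes: \cite[Theorems 4.5.1 and 4.5.4]{R}; see \cite[Appendix A]{MR1} for this normalization of the Euler factors.) We have $\kappa_n'\in S^n$, and $v_\ell(\kappa_n')=-u_\ell(\kappa_{n/\ell}')$ for $\ell\mid n$.
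\item[(F2)] (Global duality: \cite[Theorem 2.3.4]{MR1}.) Suppose $\cG\leq\cG'$, that is, each local condition of $\cG$ is contained in that of $\cG'$. Then there is an exact sequence
$$0\to S_\cG\to S_{\cG'}\to\bigoplus_v\frac{H^1_{\cG'}(\bbQ_v,A)}{H^1_\cG(\bbQ_v,A)}\to(S^\ast_\cG/S^\ast_{\cG'})^\vee\to0.$$
\item[(F3)] (Core rank one: \cite[Theorem 4.1.5]{MR1}, \cite[Corollary 3.5(i)]{MR3}.) For all $n\in\cN$ we have $S_{\cF(n)}\simeq R\oplus S^\ast_{\cF(n)}$.
\item[(F4)] (Chebotarev: \cite[Proposition 3.6.1]{MR1}, applied to two classes of order $p$.) Given a non-zero cyclic subgroup of $H^1(\bbQ,A)$ and one of $H^1(\bbQ,A^\ast)$, there are infinitely many $q\in\Sigma$ such that localization at $q$ is injective on both.
\end{itemize}

\begin{remark}\label{remp}
In \cite{MR1} the condition at $p$ on $A$ is induced from $T$. It is all of $H^1(\bbQ_p,A)$ if $H^0(\bbQ_p,\Hom(T,\mu_{p^\infty}))$ is divisible (\cite[Lemma A.1]{MR1}), and can be smaller otherwise. Our convention is the one used to state the theorem in \cite[\S 1]{S}. It is also the one for which \cite[Theorem 4.5.1]{R}, as quoted in the proof of \cite[Proposition 6.6]{S}, gives $\kappa_n'\in S^n$. The proof below applies without change to the induced condition whenever $\kappa_n'\in S^n$ for all $n$. This inclusion is an input to the proof in \cite{S} as well, and we do not establish it for the induced condition when the two conditions differ.
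\end{remark}

\section{Theta elements and Kolyvagin systems}\label{secKoly}

\begin{definition}
A Kolyvagin system is a family $\{\kappa_n\}_{n\in\cN}$ in $H^1(\bbQ,A)$ such that, for all $n\in\cN$ and $\ell\mid n$,
$$\text{(K1)}\ \ \kappa_n\in S^n,\qquad\text{(K2)}\ \ v_\ell(\kappa_n)=-u_\ell(\kappa_{n/\ell}),\qquad\text{(K3)}\ \ u_\ell(\kappa_n)=0.$$
\end{definition}

Let $b_n\in R$ be the coefficient of $x_n$ in $\prod_{\ell\mid n}y_\ell^n$. Since $b_1=1$, there are unique classes $\kappa_n\in H^1(\bbQ,A)$ with
\begin{equation}\label{defkappa}
\kappa_n'=\sum_{d\mid n}b_{n/d}\kappa_d\qquad(n\in\cN).
\end{equation}

\begin{lemma}\label{lemexp}
These classes satisfy {\rm(\ref{expansion})}.
\end{lemma}

\begin{proof}
Let $\Theta_n'$ be the right side of (\ref{expansion}). For $d\mid n$, let $\pi_d$ be the endomorphism of $B_n$ which sets $x_\ell=0$ for $\ell\nmid d$. Then $\pi_d(y_\ell^n)=y_\ell^d$, so $\pi_d(\Theta_n')=\Theta_d'\prod_{\ell\mid n/d}y_\ell^d$. The operator
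$$\sum_{d\mid n}(-1)^{\nu(n/d)}\pi_d=\prod_{\ell\mid n}(1-\pi_{n/\ell})$$
fixes $x_n$ and kills every other monomial of degree $\nu(n)$. By (\ref{defkappa}), the coefficient of $x_n$ in $\Theta_n'$ is $\kappa_n'$. Hence the $\Theta_n'$ satisfy (\ref{rec}).
\end{proof}

\begin{lemma}\label{tame}
For $\ell\mid n$, the image of $\varphi_\ell^n(\Theta_n)$ in $\overline B=B_n/(x_q^3:q\mid n)$ is zero.
\end{lemma}

\begin{proof}
Since $p$ is odd and $M$ divides $|G_q|$, we have $(1+x_q)^{|G_q|}=1$ in $\overline B$. So $\sigma_q\mapsto1+x_q$ defines a ring homomorphism $\bbZ[G_n]\to\overline B$, through which $G_\bbQ$ acts on $\overline B$ by multiplication. Let $J$ be the ideal generated by the $x_q$, and put $\nu=\nu(n)$ and $W=J^\nu/J^{\nu+2}$. This is a free $R$-module, with a basis of monomials of degrees $\nu$ and $\nu+1$.

By Lemma \ref{lead}, the image of $\theta_n(c)$ in $H^1(\bbQ(n),A)\otimes\overline B$ is $\Theta_n$ plus terms of higher degree. It therefore defines a class in
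$$H^1(\bbQ(n),A)\otimes W=H^1(\bbQ(n),A\otimes W).$$
This class is $G_n$-invariant, because $(\gamma\otimes\gamma)\theta_n(c)=\theta_n(c)$. By (\ref{H0}) and the inflation-restriction sequence, it comes from a cocycle $z:G_\bbQ\to A\otimes W$. Write $z=z_0+z_1$, with $z_i$ of degree $\nu+i$. Then $z_0$ represents the image of $\Theta_n$, since restriction to $\bbQ(n)$ is injective.

Put $\sigma=\widetilde\sigma_\ell$ and $\phi=\phi_\ell$. On $G_{\bbQ_\ell}$ the cocycle $z$ factors through the tame quotient, where $\phi\sigma=\sigma^\ell\phi$. Both $\sigma$ and $\sigma^\ell$ act on $A\otimes W$ as $1+x_\ell$, and $1+\sigma+\cdots+\sigma^{\ell-1}$ acts as $\ell+\binom{\ell}{2}x_\ell=1$. So the equality $z(\phi\sigma)=z(\sigma^\ell\phi)$ reads
$$(\phi-1)z(\sigma)=x_\ell z(\phi).$$
Here $\phi$ acts as $\Fr_\ell\otimes(1+\eta)$, with $\eta=\sum_{q\mid n/\ell}a_{\ell q}x_q$. In degree $\nu$ we find that $\Fr_\ell$ fixes $z_0(\sigma)$, and in degree $\nu+1$ that
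$$(\Fr_\ell-1)z_1(\sigma)+\eta z_0(\sigma)=x_\ell z_0(\phi).$$
Apply $Q_\ell(\Fr_\ell^{-1})$. By (\ref{CH}) and $Q_\ell(1)\eta=y_\ell^n$, the result is $y_\ell^nv_\ell(\Theta_n)=-x_\ell u_\ell(\Theta_n)$ in $\overline B$.
\end{proof}

\begin{proposition}\label{propKS}
The classes $\kappa_n$ defined by {\rm(\ref{defkappa})} form a Kolyvagin system.
\end{proposition}

\begin{proof}
We prove each axiom by induction on $\nu(n)$. Axiom (K1) follows from (F1) and (\ref{defkappa}). Let $\ell\mid n$. Since $v_\ell(\kappa_d)=0$ for $\ell\nmid d$, (F1) gives
$$0=v_\ell(\kappa_n')+u_\ell(\kappa_{n/\ell}')=\sum_{d\mid n/\ell}b_{n/d\ell}\bigl(v_\ell(\kappa_{d\ell})+u_\ell(\kappa_d)\bigr).$$
By induction only the term $d=n/\ell$ remains, and this is (K2).

For (K3), group the terms of (\ref{expansion}) in pairs:
$$\Theta_n=\sum_{d\mid n/\ell}(y_\ell^n\kappa_d+x_\ell\kappa_{d\ell})\,x_d\prod_{q\mid n/d\ell}y_q^n.$$
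The map $-\varphi_\ell^n$ sends the expression in parentheses to
$$(y_\ell^n)^2v_\ell(\kappa_d)+x_\ell y_\ell^n\bigl(u_\ell(\kappa_d)+v_\ell(\kappa_{d\ell})\bigr)+x_\ell^2u_\ell(\kappa_{d\ell}).$$
The first two terms vanish by (K1) and (K2). By induction the third vanishes unless $d\ell=n$. Hence $\varphi_\ell^n(\Theta_n)=-u_\ell(\kappa_n)x_\ell x_n$. No cube of a variable divides $x_\ell x_n$, so Lemma \ref{tame} gives $u_\ell(\kappa_n)=0$.
\end{proof}

\section{Kolyvagin systems as determinants}\label{secreg}

In this section we show that every Kolyvagin system is a multiple of a system of determinants. We begin with the usual construction of a core vertex (see \cite[\S 4.1]{MR1}).

\begin{lemma}\label{core}
There is an $m\in\cN$ with $S^\ast_{\cF(m)}=0$.
\end{lemma}

\begin{proof}
Choose $m$ with $|S^\ast_{\cF(m)}|$ minimal, and suppose $0\neq b\in S^\ast_{\cF(m)}$. By (F3) and (F4), there is a $q\nmid m$ such that $b_q\neq0$ and $u_q:S_{\cF(m)}\to R$ is surjective. By (F2) we have $S^\ast_{\cF(m)}=S^\ast_{\cF(m)_q}$, and this group contains $S^\ast_{\cF(mq)}$. The non-zero class $b_q$ is orthogonal to the unramified subgroup, so it is not orthogonal to the transverse one. Thus $b\notin S^\ast_{\cF(mq)}$, contrary to minimality.
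\end{proof}

Fix such an $m$. By (F3) we have $S_{\cF(m)}\simeq R$; let $e_0$ be a generator. For $n\in\cN$ put
$$w_\ell^n=\begin{cases}-u_\ell&\text{if }\ell\mid n,\\-v_\ell&\text{if }\ell\nmid n,\end{cases}$$
so that the condition of $\cF(n)$ at $\ell$ is $w_\ell^n=0$. By (F2), for every $\ell\in\Sigma$ there is an $e_\ell\in S_{\cF(m)^\ell}$ with $w_\ell^m(e_\ell)=1$, and
\begin{equation}\label{ranktwo}
S_{\cF(m)^\ell}=Re_0\oplus Re_\ell\simeq R^2.
\end{equation}
The form $w_\ell^m$ kills $e_0$ and every $e_q$ with $q\neq\ell$. For a multiple $N\in\cN$ of $m$, put $e^N=(e_0,(e_\ell)_{\ell\mid N})$. This tuple generates $S^N$, since $a-\sum_{\ell\mid N}w_\ell^m(a)e_\ell$ lies in $S_{\cF(m)}$ for all $a\in S^N$.

\begin{definition}
For $n\in\cN$, choose a common multiple $N\in\cN$ of $m$ and $n$, and put
$$\Delta_n=\det(e^N;(w_\ell^n)_{\ell\mid N})\in S^N,$$
with the primes in the same order in the rows and in the columns.
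\end{definition}

If $w_\ell^n=w_\ell^m$, then row $\ell$ has $1$ on the diagonal and $0$ elsewhere, so row $\ell$ and column $\ell$ may be deleted. Hence $\Delta_n$ is independent of $N$, and $\Delta_m=e_0$.

\begin{lemma}\label{lemDelta}
The family $\Delta=\{\Delta_n\}_n$ is a Kolyvagin system.
\end{lemma}

\begin{proof}
For $\ell\mid N$, the determinant $w_\ell^n(\Delta_n)$ has two equal rows. This gives (K1) and (K3). For $\ell\mid n$, the determinants $v_\ell(\Delta_n)$ and $-u_\ell(\Delta_{n/\ell})$ differ only in the top row and row $\ell$. These rows are given by $(v_\ell,-u_\ell)$ in the first and by $(-u_\ell,-v_\ell)$ in the second, so the determinants are equal. This is (K2).
\end{proof}

\begin{theorem}\label{rigid}
A Kolyvagin system $\delta$ with $\delta_m=0$ is zero. Consequently, every Kolyvagin system is a multiple of $\Delta$.
\end{theorem}

\begin{proof}
The value at $m$ of any Kolyvagin system lies in $S_{\cF(m)}=R\Delta_m$, so the second assertion follows from the first. Suppose that $\delta_m=0$ and $\delta\neq0$. Multiplying by a power of $p$, we may also assume that $p\delta=0$.

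Write $n\ast\ell$ for $n/\ell$ if $\ell\mid n$, and for $n\ell$ otherwise. The axioms (K1)--(K3) give
\begin{equation}\label{edge}
(\delta_n)_\ell=0\iff(\delta_{n\ast\ell})_\ell=0.
\end{equation}
Let $X(n)$ be the set of primes dividing exactly one of $m$ and $n$. The structures $\cF(n)$ and $\cF(m)$ agree outside $X(n)$. Choose $n$ with $\delta_n\neq0$ and $r=|X(n)|$ minimal. Then $r\geq1$.

\smallskip\noindent
\textbf{Step 1.} We show that $\delta_n$ and $\delta_{nq}$ vanish locally at every $\ell\in X(n)$, for any $q\nmid mn$.

Suppose $|X(n')|=r$. For $\ell\in X(n')$ we have $\delta_{n'\ast\ell}=0$ by minimality, so $(\delta_{n'})_\ell=0$ by (\ref{edge}). In particular, the claim holds for $\delta_n$. It also follows that $\delta_{n'}$ lies in $S_{\cF(m)}[p]$. This group has order $p$, so $\delta_{n'}$ is a multiple of $\delta_n$.

Now let $\ell\in X(n)$ and take $n'=(nq)\ast\ell$, for which $|X(n')|=r$. Being a multiple of $\delta_n$, the class $\delta_{n'}$ vanishes at $\ell$. By (\ref{edge}), so does $\delta_{nq}$.

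\smallskip\noindent
\textbf{Step 2.} We choose $q$ and derive a contradiction.

Fix $\ell\in X(n)$, and put $\cG=\cF(m)_\ell$ and $L=H^1_{\cF(m)}(\bbQ_\ell,A)\simeq R$. By (F2), the group $S^\ast_\cG$ is dual to the cokernel of $S_{\cF(m)}\to L$. This map between cyclic groups of order $M$ kills $\delta_n$, so $S^\ast_\cG$ is cyclic and non-zero. By (F4), there is a $q\nmid mn$ such that localization at $q$ is injective on $R\delta_n$ and on $S^\ast_\cG$.

Then $S^\ast_{\cG^q}=0$, so (F2) gives an exact sequence
$$0\longrightarrow S_{\cG^q}\longrightarrow S_{\cF(m)^q}\longrightarrow L\longrightarrow0.$$
By (\ref{ranktwo}), the group $S_{\cG^q}$ is cyclic. By Step 1 it contains $\delta_n\neq0$ and $\delta_{nq}$, both of which are killed by $p$. Hence $\delta_{nq}$ is a multiple of $\delta_n$, and $v_q(\delta_{nq})=0$. But $v_q(\delta_{nq})=-u_q(\delta_n)\neq0$ by (K2) and the choice of $q$.
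\end{proof}

\section{The proof of the theorem}\label{secpr}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{propKS} and Theorem \ref{rigid}, there is a $\lambda\in R$ with $\kappa_d=\lambda\Delta_d$ for all $d\in\cN$. Given $n$, let $N$ be the least common multiple of $m$ and $n$. Since $\varphi_\ell^n=x_\ell(-u_\ell)+y_\ell^n(-v_\ell)$, Lemma \ref{lemexp} and multilinearity in the rows give
\begin{align*}
\Theta_n&=\lambda\sum_{d\mid n}\det(e^N;(w_\ell^d)_{\ell\mid N})\,x_d\prod_{\ell\mid n/d}y_\ell^n\\
&=\lambda\det\bigl(e^N;(\varphi_\ell^n)_{\ell\mid n},(-v_\ell)_{\ell\mid N/n}\bigr),
\end{align*}
where the primes dividing $n$ are listed first.

We have $S^\ast_{\cF^N}\subset S^\ast_{\cF(m)}=0$. So by (F2) the map
$$(-v_\ell)_{\ell\mid N/n}:S^N\longrightarrow R^{\nu(N/n)}$$
has kernel $S^n$ and a cokernel of order $h_n$. As $e^N$ generates $S^N$, Lemma \ref{lemdet} provides a tuple $\varepsilon$ in $S^n$ with
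$$\Theta_n=\lambda h_n\det(\varepsilon;(\varphi_\ell^n)_{\ell\mid n}).$$
This holds in the submodule $S^n\otimes B_n$ of $S^N\otimes B_n$. Replacing $\varepsilon_0$ by $\lambda\varepsilon_0$ gives the asserted formula, and its image under $B_n\to G(n)$ shows that $\theta_n(c)\in h_n\cR_n$.
\end{proof}

\end{document}
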